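\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Si}{\Sigma}
\newcommand{\n}{\nabla}
\newcommand{\tn}{\tilde{\nabla}}
\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Skew Mean Curvature Flow of Complete Submanifolds and Polynomial Volume Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the skew mean curvature flow of complete $n$-dimensional submanifolds of $\Real^{n+2}$ whose curvature need not decay at infinity. If the initial submanifold has bounded geometry and polynomial volume growth, then the flow has a unique smooth solution, which exists as long as its curvature stays bounded. The growth condition is optimal: for every rate faster than polynomial, there is a complete connected submanifold of bounded geometry, growing at most at that rate, from which no solution of bounded geometry starts. For growth of order $r^D$, any $k>(D+n)/2$ derivatives of the curvature control the existence time. For entire graphs this number is optimal up to the endpoint.
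\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Definition and backgrounds}

Let $\Si$ be a connected oriented manifold of dimension $n\ge2$. The normal bundle of an immersion $F:\Si\to\Real^{n+2}$ is an oriented plane bundle, so it carries a rotation $J$ by a right angle. Write $A$ for the second fundamental form and $H$ for the mean curvature vector. The skew mean curvature flow (SMCF) is the initial value problem
\begin{equation}\label{e:SMCF}
\p_tF=JH,\qquad F(0,\cdot)=F_0.
\end{equation}
It is the higher dimensional form of the binormal flow of curves, and it models vortex membranes in superfluids and ideal fluids \cite{Jer02,Khe12}. Analytically it is a quasilinear Schr\"odinger system.

For closed $\Si$, local existence was proved by Song and Sun \cite{SS19} when $n=2$. Song \cite{Son21} proved existence and uniqueness in all dimensions, and asked under which assumptions the flow exists for complete non-compact submanifolds.

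Much has since been learned when the curvature decays. Li \cite{Li21,Li22} treated perturbations of planes. Huang and Tataru proved local well-posedness at low regularity, first for small data \cite{HT22,HT24} and then for large data \cite{HT25}. Global existence for small data is due to Li, to Huang, Li and Tataru \cite{HLT24}, and, in the critical Besov space for $n\ge3$, to Shao, Zhang and Zhou \cite{SZZa}. The last three authors also found a sharp regularity threshold for surfaces near a plane \cite{SZZb}.

In all these works $A$ lies in an $L^2$-based space over the whole submanifold. This excludes a cylinder with a non-periodic bounded perturbation, a quasi-periodic graph, or a surface with infinitely many irregularly placed handles of unit size. The general theory of quasilinear Schr\"odinger equations \cite{KPV04,MMT21} also requires decay. Bounded data are allowed for semilinear equations \cite{BO09}, but there one uses the constant coefficient propagator and a nonlinearity without derivatives.

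For parabolic flows no condition at infinity is needed beyond a curvature bound; see Shi \cite{Shi89}, Ecker and Huisken \cite{EH91}, and Chen and Yin \cite{CY07}. It is natural to ask whether bounds on the local geometry suffice for the SMCF as well. We show that they do not, and we identify what has to be added. A wave of frequency $R$ travels a distance of order $R$ in unit time, so a whole ball of radius $R$ can focus such waves at its centre. Smoothness of the data beats this effect if the volume of the ball is polynomial in $R$, and in general only then.

\subsection{Main results}

A complete immersion has \emph{bounded geometry} if $\sup|\n^jA|<\infty$ for every $j$. A family of immersions has bounded geometry if these bounds are uniform on compact time intervals. We impose the following condition on intrinsic balls, for some $D\ge0$ and $v_0>0$:
\begin{equation}\label{e:growth}
\vol B(x,r)\le v_0r^D\qquad\text{for all }x\in\Si,\ r\ge1.
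\end{equation}

\begin{thm}\label{t:main}
Let $F_0:\Si\to\Real^{n+2}$ be a complete immersion with bounded geometry which satisfies \eqref{e:growth}. Let $k$ be the least integer larger than $(D+n)/2$, and put $B=\max_{j\le k}\sup|\n^jA_0|$. Then \eqref{e:SMCF} has a smooth solution $F$ with bounded geometry on a maximal interval $[0,T_{\max})$, and the following hold.
\begin{enumerate}
\item There are $T_1,K_1>0$, depending only on $n,D,v_0,B$, such that $T_{\max}>T_1$ and $|A|\le K_1$ on $[0,T_1]$.
\item If $T_{\max}<\infty$, then $|A|$ is unbounded on $[0,T_{\max})\times\Si$.
\item Let $\tilde F$ be a smooth solution of \eqref{e:SMCF} on $[0,T]$ such that $\tn^j\tilde A$ is bounded for $j\le k$. Then $T<T_{\max}$ and $\tilde F=F$.
\end{enumerate}
\end{thm}

No decay, smallness, non-trapping or topological assumption is made. In the two most natural situations, \eqref{e:growth} holds automatically.

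\begin{cor}\label{c:main}
Theorem~\ref{t:main} applies
\begin{enumerate}
\item with $k=n+1$, to the graph of any $u:\Real^n\to\Real^2$ whose derivatives of every positive order are bounded;
\item with $k=n+2$, to any complete embedded oriented submanifold with bounded geometry that has a tubular neighbourhood of constant radius.
\end{enumerate}
\end{cor}

Indeed, $D=n$ for such a graph. In the second case a thin tube around $B(x,r)$ has volume comparable to $\vol B(x,r)$ and lies in a Euclidean ball of radius $r+1$, so $D=n+2$.

Our second result shows that polynomial growth cannot be replaced by any faster rate.

\begin{thm}\label{t:nonexistence}
Let $n\ge2$, and let $\cV$ be a positive function with $\log\cV(r)/\log r\to\infty$ as $r\to\infty$. There is a complete immersion $F_0:\Si\to\Real^{n+2}$ of a connected oriented $n$-manifold, with bounded geometry, such that
\begin{enumerate}
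\item $\sup_x\vol B(x,r)\le\cV(r)$ for all large $r$;
\item for no $T>0$ does \eqref{e:SMCF} have a smooth solution on $[0,T]$ with $\n^jA$ bounded for $j\le n+3$.
\end{enumerate}
\end{thm}

Finally, the number of derivatives in Theorem~\ref{t:main}(1) is essentially optimal for graphs.

\begin{thm}\label{t:derivatives}
Let $0\le j<n$ and $\varepsilon,\tau,K>0$. There is a smooth periodic $u:\Real^n\to\Real^2$ with $\norm{u}_{C^{j+2}}\le\varepsilon$ such that the SMCF starting from its graph has $\sup|A|>K$ at some time $t\le\tau$.
\end{thm}

\begin{rem}
\begin{enumerate}
\item For closed $\Si$ one can take $D=0$. Then $k=[n/2]+1$ is the number of derivatives used in \cite{Son21}, where they are measured in $L^2$. Corollary~\ref{c:main}(2) gives instead an existence time that does not depend on the total volume.
\item For $D=n$ the condition $k>n$ matches the loss of $n$ derivatives of the free Schr\"odinger group in $L^\infty$ \cite{Miy81}. The nonlinear flow thus loses no more than the linear one, except possibly at the endpoint.
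\end{enumerate}
\end{rem}

Theorem~\ref{t:main} is proved in Sections~\ref{s:regularized} and~\ref{s:existence}, and Theorems~\ref{t:nonexistence} and~\ref{t:derivatives} in Section~\ref{s:non}. Each section begins with the idea of proof and its sources. Two standard auxiliary facts are proved in the appendix.

\subsection{Further problems}
\begin{enumerate}
\item Is the solution of Theorem~\ref{t:main} unique among all solutions with bounded curvature?
\item A complete immersion with bounded geometry has at most exponential growth. Does the flow always exist if $F_0$ is uniformly real analytic?
\item Is the exponent $(D+n)/2$ optimal for $D\neq n$?
\end{enumerate}

\section{Estimates for a regularized flow}\label{s:regularized}

\subsection{Idea of proof}

On a closed manifold, \cite{Son21} estimates $\int|\n^lA|^2$ along the parabolic flow $\p_tF=JH+\varepsilon H$. If a weight $w$ is inserted in this integral, a flux term $\int|\n w||\n^lA||\n^{l+1}A|$ appears, and the estimate does not close uniformly in $\varepsilon$.

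We use a dissipation of high order which acts only on frequencies above $R$. It absorbs the flux through weights that vary on the scale $R$. As long as the curvature is bounded, this controls the \emph{averages} of $|\n^lA|^2$ over balls of radius at least $R$. Passing from averages to pointwise values costs a factor $R^{(D+n)/2}$, so a single regularized flow gives no uniform bound on the curvature. That bound will come in Section~\ref{s:existence}, from a comparison of the flows with parameters $R$ and $2R$.

Energy estimates for higher order geometric flows go back to \cite{KS02,Man02}. Matching the spatial scale to the frequency is familiar from \cite{MMT21}, and the loss of derivatives for non-localized data from \cite{ABZ16}.

Throughout, $R\ge1$, $h=1/R$, and
\[ \gamma=k-\frac{D+n}2\in(0,1].\]
The symbol $\n$ denotes the connection on normal-valued tensors, $\Delta=-\n^*\n$, and $*$ denotes linear combinations of contractions, possibly involving $J$. Implicit constants never depend on $R$.

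\subsection{Weighted interpolation inequalities}

For a tensor $S$ and a weight $w>0$, put
\[ \norm{S}_w^2=\int w|S|^2\,d\mu,\qquad \norm{S}_R^2=\sup_{x\in\Si}\ \sup_{r\ge R}\ r^{-D}\int_{B(x,r)}|S|^2\,d\mu. \]
Under \eqref{e:growth} we have $\norm{S}_R\lesssim\norm{S}_\infty$. A bi-Lipschitz change of metric changes $\norm{\cdot}_R$ by a bounded factor, and $\norm{S}_R\simeq\norm{S}_{2R}$. Suppose that for each $x$ we are given a function $\rho_x$ with $1+|\rho_x|\simeq1+d(x,\cdot)$, bounded below uniformly in $x$. Summing over annuli gives
\begin{equation}\label{e:equiv}
\norm{S}_R^2\simeq\sup_x\ \sup_{r\ge R}\ r^{-D}\norm{S}_w^2,\qquad w=e^{-\rho_x/r}.
\end{equation}

\begin{lem}\label{l:interp}
Consider a complete immersion, an integrable weight with $|\n w|\lesssim w$, and a tensor $S$ whose derivatives are bounded up to the orders that appear. For $0\le j<l$, $\theta>0$ and $p+q+q'=l$,
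\begin{align}
h^j\norm{\n^jS}_w&\le\theta h^l\norm{\n^lS}_w+C_\theta\norm{S}_w,\label{e:i1}\\
\norm{\n^pS*\n^qS*\n^{q'}S}_w&\lesssim\norm{S}_\infty^2\big(\norm{\n^lS}_w+\norm{S}_w\big),\label{e:i2}\\
\norm{\n^jS}_\infty&\lesssim\norm{S}_\infty^{1-j/l}\norm{\n^lS}_\infty^{j/l}.\label{e:i3}
\end{align}
If moreover $|A|\le R$, then
\begin{equation}\label{e:i4}
\norm{S}_\infty\lesssim R^{(D+n)/2}\sum_{i\le[n/2]+1}h^i\norm{\n^iS}_R.
\end{equation}
The constants depend only on $n$, the indices, the type of $S$ and the bound for $|\n w|/w$.
\end{lem}

\begin{proof}
Integration by parts gives $\norm{\n S}_w^2\lesssim\norm{S}_w(\norm{\n^2S}_w+\norm{\n S}_w)$, and \eqref{e:i1} follows by induction.

For \eqref{e:i2} we adapt Hamilton's argument \cite[\S12]{Ham82}. Put $I_0=\norm{S}_\infty$ and $I_j=\sum_{i\le j}\norm{\n^iS}_{L^{2l/j}(w\,d\mu)}$. For $s=2l/j$ and $U=\n^{j-1}S$, integration by parts gives
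\[ \int w|\n U|^s\lesssim\int w|U||\n U|^{s-2}\big(|\n^2U|+|\n U|\big).\]
H\"older's inequality, applied to this and to the terms with $i<j$, yields $I_j^2\lesssim I_{j-1}I_{j+1}$. Hence $I_j\lesssim I_0^{1-j/l}I_l^{j/l}$. Now \eqref{e:i2} follows from H\"older's inequality and \eqref{e:i1} with $h=1$.

Landau's inequality along geodesics gives $\norm{\n S}_\infty^2\lesssim\norm{S}_\infty\norm{\n^2S}_\infty$, and hence \eqref{e:i3}.

If $|A|\le R$, then near each point the immersion is a graph of small slope over a disc of radius $c(n)h$. The Sobolev inequalities on this disc and Kato's inequality give
\[ |S(x)|^2\lesssim h^{-n}\sum_{i\le[n/2]+1}h^{2i}\int_{B(x,h)}|\n^iS|^2.\]
Since $B(x,h)\subset B(x,R)$, this proves \eqref{e:i4}.
\end{proof}

\subsection{Evolution equations}

The regularized flow with parameter $R$ is
\begin{equation}\label{e:reg}
\p_tF=V:=JH+h^{2k+2}(-\Delta)^kH.
\end{equation}
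We also regularize the initial immersion. We say that $\tilde F$ is the \emph{normal graph} of $\psi$ over $F$ if $\psi$ is a normal field along $F$ and $\tilde F\circ\Phi=F+\psi$ for a diffeomorphism $\Phi$ of $\Si$. The next two lemmas are proved in the appendix.

\begin{lem}\label{l:parabolic}
For a complete initial immersion with bounded geometry, \eqref{e:reg} has a unique short time solution with bounded geometry. It continues as long as every $\n^jA$ stays bounded.
\end{lem}

\begin{lem}\label{l:smoothing}
Let $F_0$ be as in Theorem~\ref{t:main}. For large $R$ there are immersions $F_{0,R}$, with metrics uniformly equivalent to that of $F_0$, such that
\begin{enumerate}
\item $|A_{0,R}|\le K_0$, and $|\n^lA_{0,R}|\le C_lR^{\max(l-k,0)}$ for every $l$;
\item $F_{0,2R}$ and $F_0$ are normal graphs over $F_{0,R}$, with $|\psi|+h|\n\psi|\le Ch^{k+2}$;
\item $F_{0,R}\to F_0$ smoothly, and $\sup_R\norm{\n^lA_{0,R}}_\infty<\infty$ for every $l$.
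\end{enumerate}
The threshold for $R$, the equivalence of the metrics, and the constants in (1) and (2) depend only on $n,k,B$ and $l$.
\end{lem}

We write $F_R$ for the solution of \eqref{e:reg} with initial value $F_{0,R}$, and $A_R$ for its second fundamental form. Let $\cP_l$ denote any sum of terms $\n^pA*\n^qA*\n^{q'}A$ with $p+q+q'=l$.

\begin{lem}\label{l:evolution}
Along \eqref{e:reg} we have $\p_tg=-2\ip{V,A}$, and $u=\n^lA$ satisfies
\begin{equation}\label{e:evol}
\n_tu=J\Delta u-h^{2k+2}(\n^*)^{k+1}\n^{k+1}u+\cP_l+h^{2k+2}\cP_{l+2k}.
\end{equation}
\end{lem}

\begin{proof}
For any normal velocity $V$, the standard variation formulas are $\p_tg=-2\ip{V,A}$,
\[ \n_tA=\n^2V+A*A*V,\qquad [\n_t,\n]S=(A*\n V+\n A*V)*S.\]
Hence
\[ \n_t\n^lA=\n^{l+2}V+\sum_{p+q+q'=l}\n^pA*\n^qA*\n^{q'}V.\]
The curvatures of the tangent and normal bundles have the form $A*A$, so commuting derivatives produces only cubic terms. Simons' identity $\n^2H=\Delta A+A*A*A$ and $\n J=0$ now give \eqref{e:evol}.
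\end{proof}

\subsection{Uniform estimates}

\begin{prop}\label{p:energy}
Let $K\ge K_0$ and $T>0$, and let $R$ be large in terms of $n,D,v_0,B,K,T$. Suppose that $|A_R|\le K$ on $[0,T')$, where $T'\le T$. Then on this interval
\begin{align}
|\n^jA_R|&\le R^j&&(1\le j\le3k+2),\label{e:boot}\\
\norm{\n^lA_R}_R&\le C_l\big(1+\norm{\n^lA_{0,R}}_\infty\big)\le C_l'R^{l-k}&&(l\ge k).\label{e:energy}
\end{align}
The constants depend only on the same quantities and on $l$. In particular $F_R$ extends past $T'$.
\end{prop}

\begin{proof}
We first assume \eqref{e:boot} and prove \eqref{e:energy}. By \eqref{e:boot}, $|\n^jV|+|\n^j\p_tg|\lesssim R^j$ for $j\le k+2$. In particular the metrics $g(t)$ are uniformly equivalent, and \eqref{e:growth} persists with a larger constant.

Fix $x\in\Si$ and $r\ge R$. Mollifying the $g(0)$-distance from $x$ at scale $h$, we obtain a function $\rho$ which differs from it by $O(1)$ and satisfies
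\[ |\n^i\rho|\lesssim R^{i-1}\qquad(1\le i\le k+1).\]
Since $\p_t\n^i\rho=\sum_{0<j<i}\n^j\p_tg*\n^{i-j}\rho$, induction on $i$ shows that these bounds hold for all the metrics $g(t)$. Thus $w=e^{-\rho/r}$ satisfies
\[ |\n w|\lesssim hw,\qquad h^i|\n^iw|\lesssim w\quad(i\le k+1),\qquad\norm{1}_w^2\lesssim r^D.\]

Let $u=\n^lA$ with $l\ge k$, and put
\[ a=\norm{u}_w,\qquad b=\sum_{i\le k}h^i\norm{\n^iu}_w,\qquad d=h^{k+1}\norm{\n^{k+1}u}_w.\]
We pair \eqref{e:evol} with $wu$. Integration by parts is allowed, because the tensors are bounded and $w$ is integrable. The variation of the metric contributes $O(a^2)$. Since $J$ is skew and parallel,
\[ \Big|\int w\ip{u,J\Delta u}\Big|\le\int|\n w||u||\n u|\lesssim b^2.\]
The dissipative term gives
\[ -h^{2k+2}\int\ip{\n^{k+1}(wu),\n^{k+1}u}\le-d^2+Cbd.\]
By \eqref{e:i2} and $|A|\le K$, we have $\norm{\cP_l}_w\lesssim a+\norm{1}_w$.

It remains to treat a term $\n^pA*\n^qA*\n^{q'}A$ of $\cP_{l+2k}$, where $p\ge q\ge q'$. Note that $p\ge k$. There are two cases.

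If $q+q'\ge k$, let $S=(h^j\n^jA)_{0\le j\le k}$, which is bounded by \eqref{e:boot}. We absorb $k$ derivatives of the first factor, and $k$ derivatives of the other two together, into components of $S$. The term becomes $R^{2k}$ times a cubic expression in $S$ with $l$ derivatives. By \eqref{e:i2}, its norm is $O(R^{2k}(b+\norm{1}_w))$.

If $q+q'<k$, then $p=l+k+i$ with $i=k-q-q'$. In the pairing with $wu$ we integrate by parts $i$ times, which leaves $\n^ku$ as the first factor. By \eqref{e:boot},
\[ |\n^i(wu*\n^qA*\n^{q'}A)|\lesssim R^kw\sum_{j\le k}h^j|\n^ju|.\]
So the pairing is $O(R^{2k}b^2)$.

In both cases the factor $h^{2k+2}$ compensates for $R^{2k}$. Altogether
\[ \frac{d}{dt}a^2+2d^2\lesssim bd+b^2+b\norm{1}_w.\]
By \eqref{e:i1}, $b\le\theta d+C_\theta a$ for every $\theta>0$. Hence $\frac d{dt}a^2\lesssim a^2+r^D$. Gronwall's inequality, \eqref{e:equiv} and Lemma~\ref{l:smoothing}(1) give \eqref{e:energy}.

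Now \eqref{e:i4} and \eqref{e:energy} give $|\n^jA|\lesssim R^{j-\gamma}$ for every $j\ge k$. Then \eqref{e:i3} gives $|\n^jA|\lesssim R^{j(1-\gamma/k)}$ for $j<k$. For large $R$ this improves \eqref{e:boot} by a factor $1/2$. The improved bound also holds at $t=0$, so \eqref{e:boot} follows by continuity. All derivatives of $A_R$ are then bounded on $[0,T')$, and Lemma~\ref{l:parabolic} gives the extension.
\end{proof}

\section{Existence and uniqueness of SMCF}\label{s:existence}

\subsection{Idea of proof}

We regard $F_R$ and $F_{2R}$ as approximate solutions of the SMCF itself. By \eqref{e:energy} their errors have average size $h^{k+2}$. We show that their normal distance $\psi$ has the same average size. Two derivatives and the passage to pointwise values cost $R^{2+(D+n)/2}$, so the two curvatures differ by $O(h^\gamma)$. This is summable over dyadic $R$. A curvature bound for one regularized flow is therefore passed on to all the later ones. The same comparison proves uniqueness.

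The dyadic comparison is in the spirit of Bona and Smith \cite{BS75}. We use the normal distance because the linearized SMCF has an $L^2$ estimate whose constant involves only $|A|^2$. This fact is also central in \cite{SZZb}.

\subsection{Normal graphs}

Let $\tilde F=F+\psi$, where $\psi$ is normal and $|A||\psi|+|\n\psi|$ is small. Let $\pi$ be the orthogonal projection from the normal bundle of $F$ to that of $\tilde F$.

\begin{lem}\label{l:graph}
We have
\begin{equation}\label{e:H}
\pi^{-1}\tilde H=H+\Delta\psi+\ip{A^{ij},\psi}A_{ij}+Q_0.
\end{equation}
Suppose in addition that $\p_tF=V=JH+e$ is normal, and that the normal velocity of $\tilde F$ is $\tilde J\tilde H+\tilde e$. Then
\begin{equation}\label{e:psi}
\n_t\psi=J\big(\Delta\psi+\ip{A^{ij},\psi}A_{ij}\big)+\pi^{-1}\tilde e-e+Q.
\end{equation}
The remainders satisfy
\begin{equation}\label{e:Q}
|Q_0|+|Q|\lesssim\big(|A||\psi|+|\n\psi|^2\big)|\n^2\psi|+|A|^3|\psi|^2+|A||\n\psi|^2+\big(|\n A|+|\n V|\big)|\psi||\n\psi|.
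\end{equation}
\end{lem}

\begin{proof}
We have
\begin{equation}\label{e:dF}
\p_i\tilde F=\p_iF-\ip{A_i^j,\psi}\p_jF+\n_i\psi.
\end{equation}
This has three consequences.
\begin{itemize}
\item $\tilde g^{ij}=g^{ij}+2\ip{A^{ij},\psi}+O(|A|^2|\psi|^2+|\n\psi|^2)$.
\item $\pi$ is an isometry up to $O(|\n\psi|^2)$, so $\pi^{-1}\tilde J\pi=J+O(|\n\psi|^2)$.
\item A vector $X$ tangent to $F$ has $\tilde F$-normal part $O(|\n\psi||X|)$.
\end{itemize}
At the centre of normal coordinates, $\p_j\p_i\tilde F$ has $F$-normal part $A_{ij}-\ip{A_i^l,\psi}A_{lj}+\n_j\n_i\psi$ and $F$-tangential part $O(|\n A||\psi|+|A||\n\psi|)$. Projecting and taking the $\tilde g$-trace gives \eqref{e:H}. Similarly, $\p_t\tilde F$ has $F$-normal part $V+\n_t\psi$ and $F$-tangential part $O(|\psi||\n V|)$. This gives \eqref{e:psi}.
\end{proof}

Put $[\psi]_j=\sum_{i\le j}h^i|\n^i\psi|$.

\begin{lem}\label{l:jets}
Suppose that $|\n^jA|\le C_1R^j$ for $j\le l+1$, that $|\tn^j\tilde A|\le C_1R^j$ for $j\le l$, and that $|\psi|\le h^2$ and $|\n\psi|\le h$. If $R$ is large in terms of $n,l,C_1$, then $[\psi]_{l+2}\lesssim h^2$, and for $j\le l$,
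\begin{align}
\big||\tn^j\tilde A|-|\n^jA|\big|&\lesssim R^{j+2}[\psi]_{j+2},\label{e:j1}\\
|\n^{j+2}\psi|&\lesssim|\tn^j\tilde A|+|\n^jA|+R^{j+1}[\psi]_{j+1}.\label{e:j2}
\end{align}
\end{lem}

\begin{proof}
Repeated differentiation of \eqref{e:dF} gives
\begin{equation}\label{e:expansion}
\pi^{-1}\tn^j\tilde A=\n^jA+(1+O(h))\n^{j+2}\psi+E_j.
\end{equation}
Each term of $E_j$ is a product of at least two factors of the form $\n^iA$ or $\n^i\psi$ with $i\le j+1$, and at least one of them is of the second form. Its coefficient is a smooth function of $A\otimes\psi$ and $\n\psi$.

Give $\n^iA$ the weight $i+1$ and $\n^i\psi$ the weight $i-1$. By scaling, each term has total weight $j+1$. Assume inductively that $[\psi]_{j+1}\lesssim h^2$. Then a factor of weight $s$ is $O(R^{s-1})$, and a factor of the second form is also at most $R^{s+1}[\psi]_{j+1}$. We use the latter bound for one factor and the former for the others. This gives $|E_j|\lesssim R^{j+1}[\psi]_{j+1}$.

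We obtain \eqref{e:j2}, and hence $[\psi]_{j+2}\lesssim h^2$. The norms defined by $F$ and $\tilde F$ differ by a factor $1+O([\psi]_1)$, so \eqref{e:j1} follows as well.
\end{proof}

\subsection{Distance of two approximate solutions}

\begin{prop}\label{p:stability}
Let $l\ge k$ and $T'\le T$. Let $F$ and $\tilde F$ be families of complete immersions on $[0,T']$, with normal velocities $\p_tF=V=JH+e$ and $\p_t\tilde F=\tilde V=\tilde J\tilde H+\tilde e$. Suppose that $F(0)$ satisfies \eqref{e:growth} with constant $C_1$, and that
\begin{enumerate}
\item $|\n^jA|\le C_1R^j$ for $j\le l+1$, and $|\tn^j\tilde A|\le C_1R^j$ for $j\le l$;
\item $|V|+h|\n V|+|\tilde V|+h|\tn\tilde V|\le C_1$;
\item $h^{l+2}\big(\norm{\n^lA}_R+\norm{\tn^l\tilde A}_R\big)+\norm{e}_R+\norm{\tilde e}_R\le C_1h^{k+2}$;
\item $\tilde F(0)$ is a normal graph over $F(0)$ with $[\psi]_1\le C_1h^{k+2}$.
\end{enumerate}
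If $R$ is large in terms of $n,D,l,C_1,T$, then $\tilde F(t)$ is a normal graph over $F(t)$ for all $t\le T'$, and
\begin{equation}\label{e:stab}
[\psi]_2\lesssim h^{2+\gamma},\qquad\big|\sup|\tilde A(t)|-\sup|A(t)|\big|\lesssim h^\gamma.
\end{equation}
\end{prop}

\begin{proof}
Since $|A|\le C_1$, balls of a fixed radius are embedded by $F$ and have tubular neighbourhoods of a fixed width. By (2), nearest point projection onto these balls continues the graph representation in time, as long as $|\psi|$ and $|\n\psi|$ are small. The projection is locally bi-Lipschitz between complete manifolds, so it is a covering. It is homotopic to a diffeomorphism, hence is one. Moreover $\sup[\psi]_1$ is continuous in time. It therefore suffices to prove \eqref{e:stab} under the assumption $|\psi|\le h^2$, $|\n\psi|\le h$, which \eqref{e:stab} improves.

By (1) and (2), the metrics $g(t)$ are uniformly equivalent. Fix $x$ and $r\ge R$, and let $w=\exp(-d_{g(0)}(x,\cdot)/r)$, so that $|\n w|\lesssim hw$. Put $\eta=r^{D/2}h^{k+2}$. By \eqref{e:i1}, \eqref{e:j2} with $j=l$, (3) and \eqref{e:equiv},
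\[ \norm{[\psi]_{l+2}}_w\lesssim\norm{\psi}_w+h^{l+2}\norm{\n^{l+2}\psi}_w\lesssim\norm{\psi}_w+\eta+h\norm{[\psi]_{l+1}}_w.\]
For large $R$ we absorb the last term and get
\begin{equation}\label{e:top}
\norm{[\psi]_{l+2}}_w\lesssim\norm{\psi}_w+\eta.
\end{equation}

Lemma~\ref{l:jets} gives $|\n^2\psi|\lesssim1$. Hence every term of \eqref{e:Q} is $O([\psi]_1)$. The flux term $|\int w\ip{\psi,J\Delta\psi}|$ is at most $C\norm{\psi}_w\norm{h\n\psi}_w$. Pairing \eqref{e:psi} with $w\psi$ and using \eqref{e:top}, we find
\[ \frac d{dt}\norm{\psi}_w^2\lesssim\norm{\psi}_w\big(\norm{[\psi]_1}_w+\eta\big)\lesssim\norm{\psi}_w^2+\eta^2.\]
By (4) and Gronwall's inequality, $\norm{\psi}_w\lesssim\eta$. Since $x$ and $r$ are arbitrary, \eqref{e:top} yields $\norm{[\psi]_{l+2}}_R\lesssim h^{k+2}$.

As $l\ge[n/2]+1$, \eqref{e:i4} now gives $[\psi]_2\lesssim R^{(D+n)/2}h^{k+2}=h^{2+\gamma}$. The second estimate in \eqref{e:stab} follows from \eqref{e:j1} with $j=0$.
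\end{proof}

\begin{cor}\label{c:unique}
Let $F$ be a solution of \eqref{e:SMCF} on $[0,T]$ with bounded geometry, where $F_0$ satisfies \eqref{e:growth}. Let $\tilde F$ be another solution, of class $C^{k+2}$ in space, with $\tn^j\tilde A$ bounded for $j\le k$. Then $\tilde F=F$.
\end{cor}

\begin{proof}
Proposition~\ref{p:stability} applies with $l=k$, $e=\tilde e=0$, a fixed $C_1$, and every large $R$. Its proof uses only $k+2$ derivatives of $\tilde F$. Letting $R\to\infty$ gives $\psi=0$. So $\tilde F(t)\circ\Phi_t=F(t)$, with $\Phi_0$ the identity. Both velocities are normal, hence $\p_t\Phi_t=0$.
\end{proof}

\subsection{Proof of existence}

\begin{prop}\label{p:key}
Let $K\ge K_0+2$ and $T>0$. There is $R_0$, depending only on $n,D,v_0,B,K,T$, with the following property. Suppose that $F_{R_0}$ exists on $[0,T']$, where $T'\le T$, and that $|A_{R_0}|\le K-1$ there. Then \eqref{e:SMCF} has a solution with bounded geometry on $[0,T']$, and
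\begin{equation}\label{e:close}
\big|\sup|A(t)|-\sup|A_{R_0}(t)|\big|\le\tfrac12\qquad(0\le t\le T').
\end{equation}
\end{prop}

\begin{proof}
Let $R$ run through the numbers $2^iR_0$.

\emph{Step 1: the curvature bound.} Consider an interval $[0,t_1]\subset[0,T']$ on which $|A_R|\le K$ and $|A_{2R}|\le K$. We apply Proposition~\ref{p:stability} to $F_R$ and $F_{2R}$, with $l=2k$. Hypotheses (1) and (2) follow from \eqref{e:boot}, and (4) from Lemma~\ref{l:smoothing}(2). Hypothesis (3) follows from \eqref{e:energy}, because
\[ \norm{e}_R\lesssim h^{2k+2}\norm{\n^{2k}A_R}_R\lesssim h^{k+2},\]
and likewise for $\tilde e$. So on this interval
\begin{equation}\label{e:cauchy}
\big|\sup|A_{2R}(t)|-\sup|A_R(t)|\big|\le CR^{-\gamma}.
\end{equation}

Choose $R_0$ so large that Propositions~\ref{p:energy} and~\ref{p:stability} apply and $C\sum_i(2^iR_0)^{-\gamma}\le1/2$. Suppose that $F_{R_0},\dots,F_R$ exist on $[0,T']$ and that consecutive ones satisfy \eqref{e:cauchy}. As long as $|A_{2R}|\le K$, we get $|A_{2R}|\le K-1/2$ from \eqref{e:cauchy}. By continuity and Proposition~\ref{p:energy}, $F_{2R}$ exists on $[0,T']$ and satisfies \eqref{e:cauchy} there. By induction this holds for all $R$.

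\emph{Step 2: higher derivatives.} Constants may now depend on all the norms of $F_0$. By \eqref{e:energy} and Lemma~\ref{l:smoothing}(3), $\norm{\n^lA_R}_R\le C_l$ for every $l\ge k$. So $|\n^lA_R|\lesssim R^{(D+n)/2}$ by \eqref{e:i4}. The exponent does not depend on $l$, so \eqref{e:i3} gives
\[ |\n^jA_R|\le C_{j,\delta}R^\delta\qquad\text{for all $j$ and all $\delta>0$}.\]

Let $\psi$ represent $F_{2R}$ over $F_R$. Lemma~\ref{l:jets}, with $R^\delta$ in place of $R$ and $\delta$ small, shows that $|\n^l\psi|\le C_lR$ for every $l$. Since $|\psi|\le R^{-2}$, \eqref{e:i3} gives $|\n^j\psi|\le C_jR^{-1}$ for every $j$. Now \eqref{e:j1}, again with $R^\delta$, yields
\[ \sup|\n^jA_{2R}(t)|\le\sup|\n^jA_R(t)|+C_jR^{-1/2}.\]
Summing over $R$, we see that each $\n^jA_R$ is bounded uniformly in $R$.

\emph{Step 3: the limit.} By \eqref{e:reg} and Lemma~\ref{l:evolution}, the maps $F_R$ have uniformly bounded space and time derivatives in fixed charts, and uniformly equivalent metrics. A subsequence converges locally smoothly to a solution $F$ of \eqref{e:SMCF} with bounded geometry. Proposition~\ref{p:stability} applies to $F_R$ and $F$, with a constant $C_1$ that depends on $F$ but not on $R$. Hence $\sup|A_R(t)|\to\sup|A(t)|$, and \eqref{e:close} follows from \eqref{e:cauchy}.
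\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $K=K_0+2$ and $T=1$ in Proposition~\ref{p:key}. While $|A_{R_0}|\le K$, we have $|\n_tA_{R_0}|+|\p_tg|\lesssim R_0^2$ by \eqref{e:boot}. So $|A_{R_0}|\le K_0+1$ on $[0,T_1]$, where $T_1=cR_0^{-2}$. This gives a solution on $[0,T_1]$ with $|A|\le K_0+2$.

Condition \eqref{e:growth} persists, with a larger constant, while the curvature is bounded. So a solution with bounded geometry on a closed interval can be continued. Together with Corollary~\ref{c:unique}, this defines the maximal solution and proves (1).

Suppose that $T_{\max}<\infty$ and $|A|\le K'$ on $[0,T_{\max})$, where $K'\ge K_0$. Take $R_0$ from Proposition~\ref{p:key} with $K=K'+3$ and $T=T_{\max}$. Let $T'\le T_{\max}$ be the largest time such that $F_{R_0}$ exists on $[0,T']$ with $|A_{R_0}|\le K'+2$. It is attained, by Proposition~\ref{p:energy}. We obtain a solution with bounded geometry on $[0,T']$. By uniqueness it is $F$, and $T'<T_{\max}$. But then \eqref{e:close} gives $|A_{R_0}|\le K'+1/2$ on $[0,T']$, contrary to the maximality of $T'$. This proves (2).

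Finally, (3) follows from Corollary~\ref{c:unique} and (2).
\end{proof}

\section{Non-existence of SMCF}\label{s:non}

\subsection{Idea of proof}

We place a very weak wave of high frequency $\mu$ on a minimal submanifold, which is a stationary solution, and let it focus. On a plane this is the classical mechanism of dispersive blow-up \cite{BS10}, and it gains $n$ derivatives.

To gain arbitrarily many, we use covers of Schwarz's triply periodic minimal surface. Their curvature is non-positive and their geodesics diverge exponentially. Geometric optics is then valid up to distances $C\log\mu$ for any $C$, as in the work of B\'erard \cite{Ber77}. A wave converging from such a distance is amplified by an arbitrary power of $\mu$. A dilation reduces the volume growth of the cover to the prescribed rate, and a connected sum of such examples gives Theorem~\ref{t:nonexistence}.

\subsection{Linear approximation}

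Let $\Pi\subset\Real^3\subset\Real^4$ be Schwarz's P-surface \cite{Mee90}. It is a connected embedded minimal surface, invariant under a lattice of translations that preserve its orientation. The quotient $\Pi_0$ is a closed surface of genus three. Its Gauss curvature $\kappa$ is non-positive and has finitely many zeros.

In this subsection $Y$ is either a flat torus $\Real^n/\ell\mathbb Z^n$ with $\ell\ge1$, or a finite cover of $\Pi_0$, in which case $n=2$. In both cases $Y$ is minimally immersed in a flat quotient of $\Real^{n+2}$, and the normal bundle has a parallel frame. We identify normal vectors with complex numbers so that $J=i$. Constants are independent of $Y$.

A normal graph over $Y$ lifts to a periodic immersion into $\Real^{n+2}$ with polynomial growth. By Theorem~\ref{t:main} its flow is unique. Hence the flow is periodic and descends to $Y$.

\begin{lem}\label{l:linear}
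Given $C_2$, there is $c>0$ with the following property. Let $K,\mu\ge1$, $\alpha,\tau>0$ and $\sigma=(\alpha/K)^{2/(n+4)}$ satisfy
\begin{equation}\label{e:param}
K\sigma\le c,\qquad\tau K^2\le1,\qquad\tau(1+K\sigma\mu)^2\le c.
\end{equation}
Let $\norm{\psi_0}_{C^1}\le c$, $\norm{\psi_0}_{L^2}\le2\alpha$ and $\norm{\Delta\psi_0}_{L^2}\le C_2\alpha\mu^2$. Suppose that the SMCF starting from the graph of $\psi_0$ exists on $[0,\tau]$, with curvature at most $K$. Then it is a normal graph $\psi(t)$ over $Y$, and
\[ |\n^2\psi|\le C(n)K,\qquad\norm{\psi(\tau)-e^{i\tau\Delta}\psi_0}_{L^2}\le\alpha/10.\]
\end{lem}

\begin{proof}
We argue by continuity. Assume that the flow is a graph with $\norm{\psi}_{L^2}\le3\alpha$ and $\norm{\psi}_{C^1}\le c_0$, where $c_0$ is small and $c\ll c_0$. The curvature bound gives $|\n^2\psi|\le C(n)K$. Taylor's formula on balls of radius comparable to $\sigma$ then gives
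\[ |\psi|+\sigma|\n\psi|\lesssim\sigma^{-n/2}\alpha+\sigma^2K=2K\sigma^2.\]
This improves the $C^1$ assumption.

The mean curvature $\tilde H$ of the evolving submanifold satisfies $\n_t\tilde H=\tilde J\tilde\Delta\tilde H+\tilde A*\tilde A*\tilde H$, and the volume form is preserved. Since $\tau K^2\le1$, it follows that $\norm{\tilde H(t)}_{L^2}\lesssim\norm{\tilde H(0)}_{L^2}$. As $Y$ is minimal, \eqref{e:H} and Bochner's formula show that
\[ \norm{\tilde H}_{L^2}+\norm{\psi}_{L^2}\simeq\norm{\psi}_{H^2}.\]
Thus $\norm{\psi}_{H^2}\lesssim\alpha\mu^2$ and $\norm{\n\psi}_{L^2}\lesssim\alpha\mu$.

Now use \eqref{e:psi} and \eqref{e:Q} with $V=e=\tilde e=0$. They give
\[ \norm{\p_t\psi-i\Delta\psi}_{L^2}\lesssim\alpha+K^2\sigma^2\alpha\mu^2+K\sigma\alpha\mu\lesssim\alpha(1+K\sigma\mu)^2.\]
By Duhamel's formula and \eqref{e:param}, $\norm{\psi(t)-e^{it\Delta}\psi_0}_{L^2}\le\alpha/10$ if $c$ is small. This also improves the $L^2$ assumption.
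\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:derivatives}]
We may assume $K\ge1$. Fix a Schwartz function $f$ on $\Real^n$ with $\norm{f}_{L^2}=1$ and Fourier support in an annulus. Put $f_\mu(x)=\mu^{n/2}f(\mu x)$ and
\[ \alpha=M\mu^{-2-n/2},\qquad\psi_0=\alpha e^{-i\tau\Delta}f_\mu,\]
where $M$ is a large multiple of $K$. Then $K\sigma\mu\le M$. We first decrease $\tau$ and then take $\mu$ large, so that \eqref{e:param} holds. By the dispersive estimate,
\[ \norm{\psi_0}_{C^{j+2}}\lesssim M\tau^{-n/2}\mu^{j-n},\]
which tends to zero as $\mu\to\infty$. We periodize $\psi_0$ and $f_\mu$ with a period $\ell$ so large that all these estimates persist.

Suppose that the curvature stays at most $K$ up to time $\tau$. By Theorem~\ref{t:main}(2) the flow exists on $[0,\tau]$. Lemma~\ref{l:linear} then gives
\[ \alpha/2\le|\ip{\psi(\tau),f_\mu}_{L^2}|\le\norm{\Delta\psi(\tau)}_\infty\norm{\Delta^{-1}f_\mu}_{L^1}\le CK\mu^{-2-n/2},\]
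where $C$ depends only on $n$ and $f$. This is false if $M>2CK$.
\end{proof}

\subsection{Waves on covers of the P-surface}

In polar coordinates about a fixed point, the metric of the universal cover of $\Pi_0$ is $dr^2+\Theta^2d\theta^2$.

\begin{lem}\label{l:Jacobi}
For $r\ge1$ we have $\Theta\ge ce^{cr}$ with some $c>0$, and
\[ |\p_r\Theta|\lesssim\Theta,\qquad|\Delta\Theta^{-1/2}|\lesssim r^4\Theta^{-1/2}.\]
\end{lem}

\begin{proof}
Put $\lambda=\log\Theta$ and $u=\p_r\lambda$. Then $\p_ru=-u^2-\kappa$, and $0\le u\le C$ for $r\ge1$ by comparison. By compactness, the integral of $|\kappa|$ over any geodesic segment of unit length has a positive lower bound. Hence $C\int_1^ru\ge\int_1^ru^2\ge cr-C$, which is the first claim.

The unit vector field $X=\Theta^{-1}\p_\theta$ satisfies $[\p_r,X]=-uX$ and $\n_XX=-u\p_r$. So $X\kappa$ and $X^2\kappa$ are bounded, and
\begin{align*}
\p_r(Xu)&=-3uXu-X\kappa,&\p_r(X^2u)&=-4uX^2u-3(Xu)^2-X^2\kappa,\\
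\p_r(X\lambda)&=-uX\lambda+Xu,&\p_r(X^2\lambda)&=-2uX^2\lambda+X^2u-(Xu)(X\lambda).
\end{align*}
Since $u\ge0$, integration from $r=1$ gives in turn $Xu=O(r)$, $X\lambda=O(r^2)$, $X^2u=O(r^3)$ and $X^2\lambda=O(r^4)$. As $\Delta=\p_r^2+u\p_r+X^2$, the lemma follows.
\end{proof}

\begin{prop}\label{p:inflation}
For every $N\ge2$ there is $C_N$ such that the following holds for all large $\mu$. There are a cover $Y\to\Pi_0$ of degree at most $\mu^{C_N}$ and a smooth $\psi_0$ on $Y$, with $\norm{\psi_0}_{C^N}\le\mu^{-1}$, such that the SMCF starting from the graph of $\psi_0$ has $\sup|A|>\mu^{1/10}$ at some time $t\le C_N\mu^{-1}\log\mu$.
\end{prop}

\begin{proof}
Let $r_0=C_N'\log\mu$, with $C_N'$ to be chosen, and let $\tau=r_0/(2\mu)$.

\emph{The cover.} The group $\pi_1(\Pi_0)$ is a subgroup of the reflection group of a right-angled pentagon \cite{Sco78}. The Tits representation therefore embeds it in $GL_5(\mathbb Z)$. An element that moves the base point by at most $2r_0+4$ has word length $O(r_0)$, so its entries are at most $e^{Cr_0}$. Reduce modulo an integer between $3e^{Cr_0}$ and $4e^{Cr_0}$. The kernel contains no such element except the identity. It defines a cover $Y$, of degree at most $e^{C'r_0}$, in which the ball $\{r<r_0+2\}$ is embedded.

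\emph{The wave.} Fix a real $b\in C_c^\infty((1,2))$ with $2\pi\int b^2=1$. For $0\le t\le\tau$ define on $Y$
\[ v(t)=e^{i(\mu r-\mu^2t)}a,\qquad a=b(r-2\mu t)\Theta^{-1/2}.\]
Then $\norm{v(t)}_{L^2}=1$, and a direct computation gives
\[ (\p_t-i\Delta)v=-ie^{i(\mu r-\mu^2t)}\Delta a.\]
By Lemma~\ref{l:Jacobi}, $\norm{\Delta a}_{L^2}\lesssim r_0^4$ and $\norm{\Delta v+\mu^2v}_{L^2}\lesssim\mu$. Put $f=\overline{v(0)}$. Duhamel's formula and complex conjugation give
\[ \norm{e^{i\tau\Delta}\overline{v(\tau)}-f}_{L^2}\lesssim\tau r_0^4=o(1).\]
On the other hand, $\norm{v(\tau)}_\infty\lesssim e^{-cr_0/2}$. Let
\[ K=\mu^{1/10},\qquad\alpha=\mu^{-9/5},\qquad\psi_0=\alpha\,e^{\mu^{-3}\Delta}\,\overline{v(\tau)}.\]
The heat operator changes $\overline{v(\tau)}$ by $O(\mu^{-1})$ in $L^2$. Hence
\[ \norm{\psi_0}_{L^2}\le\alpha,\qquad\norm{\Delta\psi_0}_{L^2}\le2\alpha\mu^2,\qquad\norm{e^{i\tau\Delta}\psi_0-\alpha f}_{L^2}=o(\alpha).\]
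By the maximum principle and interior estimates for the heat equation, $\norm{\psi_0}_{C^N}\lesssim\mu^{3N/2}e^{-cr_0/2}$. This is at most $\mu^{-1}$ if $C_N'$ is large.

\emph{The contradiction.} Here $\sigma=\mu^{-19/30}$ and $(K\sigma\mu)^2=\mu^{14/15}$, so \eqref{e:param} holds for large $\mu$. Suppose that the curvature stays at most $K$ up to time $\tau$. Then the flow exists on $[0,\tau]$, and Lemma~\ref{l:linear} gives $|\ip{\psi(\tau),f}_{L^2}|\ge\alpha/2$. But $\norm{f}_{L^1}\lesssim1$ and $\norm{\Delta f+\mu^2f}_{L^2}\lesssim\mu$, so
\[ |\ip{\psi(\tau),f}_{L^2}|\lesssim\mu^{-2}\norm{\Delta\psi(\tau)}_\infty+\mu^{-1}\alpha\lesssim\mu^{-19/10}=o(\alpha).\qedhere\]
\end{proof}

\subsection{Proof of non-existence}

\begin{proof}[Proof of Theorem~\ref{t:nonexistence}]
\emph{Step 1: the pieces.} For $j\ge2$, apply Proposition~\ref{p:inflation} with $N=j$ and a large $\mu=\mu_j$. Lift the graph to a connected periodic surface in $\Real^4$. It is a small normal graph over a cover of $\Pi$ of degree at most $\mu_j^{C_j}$. Dilate it by $L_j=\mu_j^{1/20}$ and take the product with $\Real^{n-2}$. This gives a complete non-compact immersion $G_j:\Si_j\to\Real^{n+2}$, with the following properties.

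(a) For each $i$, the norm $\norm{\n^iA}_\infty$ of $G_j$ is bounded independently of $j$. Indeed, $\norm{\psi_0}_{C^{i+2}}\le1$ for $j\ge i+2$, and only finitely many $j$ remain.

(b) The flow of $G_j$ is the product of the dilated flow of the surface with $\Real^{n-2}$. Its curvature exceeds $\mu_j^{1/20}$ at some time not later than $C_j\mu_j^{-9/10}\log\mu_j$. Taking $\mu_j$ large, we may assume that it exceeds $j$ at some time $t_j\le1/j$.

(c) Balls of radius $r\le L_j$ have volume at most $Cr^n$. Since $\Pi$ has cubic area growth, balls of radius $r\ge L_j$ have volume at most $C\mu_j^{C_j}r^{n+1}\le r^{D_j}$. Here $D_j$ does not depend on $\mu_j$. So we may take $\mu_j$ so large that
\[ r^{D_j+2}\le\cV(r)\qquad\text{for all }r\ge L_j^{1/2}.\]

\emph{Step 2: localization.} Fix $x_j\in\Si_j$. We claim that there is a radius $s_j$ such that no smooth solution on $[0,t_j]\times B(x_j,s_j)$, with initial value $G_j$, satisfies $|\n^iA|\le j$ for all $i\le n+3$.

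Otherwise such solutions exist on balls of arbitrarily large radius. Since $\p_tg=A*A$, they are bounded in $C^{n+4}$ in fixed charts of $\Si_j$, and their metrics are uniformly equivalent. A subsequence converges to a solution on $[0,t_j]\times\Si_j$ of class $C^{n+3}$ in space, with $|\n^iA|\le j$ for $i\le n+1$.

Now $G_j$ satisfies \eqref{e:growth} with $D=n+1$ and a constant depending on $j$. For this $D$ we have $k=n+1$. By Corollary~\ref{c:unique} the limit is the flow of $G_j$, which contradicts (b).

\emph{Step 3: the connected sum.} Choose $y_j,y_j'\in\Si_j$ at distance more than $10$ from each other and from $B(x_j,s_j)$. Near these points $G_j$ is a graph over a disc of fixed small radius. We cut off the graph function so that $G_j$ becomes flat on a smaller disc.

Move $G_{j+1}$ by an orientation preserving isometry, so that the flat discs at $y_j'$ and $y_{j+1}$ are parallel, a fixed distance apart, and oppositely oriented. Join them by a fixed neck. Doing this successively for all $j$ gives a complete immersion $F_0$ of a connected oriented manifold. It has bounded geometry by (a).

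A ball of radius $r\ge1$ meets $O(r)$ of the pieces. In each of them it is contained in at most three balls of radius $Cr$. By (c), its volume is at most $\max(Cr^{n+1},\cV(r))$, provided the $\mu_j$ are large. This proves (1).

Suppose finally that a smooth solution exists on $[0,T]$, with $\n^iA$ bounded for $i\le n+3$. Choose $j$ larger than these bounds and larger than $1/T$. The restriction of the solution to $[0,t_j]\times B(x_j,s_j)$ contradicts Step 2. This proves (2).
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{l:parabolic}]
We look for a solution as a normal graph $\psi$ over the initial immersion, and prescribe only its normal velocity. As in Lemma~\ref{l:graph}, the projection $\pi$ cancels from the highest order term. We obtain a quasilinear system
\[ \p_t\psi=(-1)^kh^{2k+2}\,\tilde g^{i_0j_0}\cdots\tilde g^{i_kj_k}\n_{i_0}\n_{j_0}\cdots\n_{i_k}\n_{j_k}\psi+\text{lower order terms}.\]
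Its principal part is scalar and uniformly parabolic.

Bounded geometry provides a uniformly locally finite atlas, with trivializations of the normal bundle, in which all coefficients have bounded derivatives. The linear Schauder theory therefore holds in spaces of bounded H\"older continuous sections; see \cite{Ama17}. The contraction principle gives a unique short time solution. Differentiating the equation shows that all its derivatives are bounded up to $t=0$.

The tangential velocity is bounded with all its derivatives. Composing with its flow gives a solution of \eqref{e:reg}. If every $\n^jA$ is bounded on $[0,T')$, then the immersions converge, as $t\to T'$, to a complete immersion with bounded geometry, and we can restart from it.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:smoothing}]
Run the mean curvature flow from $F_0$ for a short time depending only on $n$ and $B$. By the standard derivative estimates for that flow \cite{EH91,CY07}, the resulting immersion $F_*$ has $|\n^jA_*|\le C(n,B,j)$ for every $j$, and is $C^1$-close to $F_0$. So $F_0$ is the normal graph over $F_*$ of a section $u$ with small $C^1$ norm. The expansion \eqref{e:expansion}, in which the factor $1+O(h)$ is now close to $1$, shows that $\norm{u}_{C^{k+2}}\le C(n,k,B)$. It also shows that all derivatives of $u$ are bounded.

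Use a uniform partition of unity on $F_*$, and convolve at scale $h$ with a compactly supported kernel whose moments of orders $1,\dots,k+1$ vanish. This produces sections $u_R$ with
\[ \norm{u-u_R}_{C^j}\lesssim h^{k+2-j}\quad(j\le k+2),\qquad\norm{u_R}_{C^{k+2+j}}\lesssim R^j\quad(j\ge0).\]
Moreover $u_R\to u$ in every $C^j$ norm. Let $F_{0,R}$ be the graph of $u_R$, parametrized in the same way as $F_0$.

By \eqref{e:expansion}, \eqref{e:i3} and the $C^2$ bound on $u_R$, we have $|\n^lA_{0,R}|\lesssim1+\norm{u_R}_{C^{l+2}}$. This gives (1) and (3). The immersions $F_{0,R}$, $F_{0,2R}$ and $F_0$ have bounded curvature. They differ by $O(h^{k+2})$ in $C^0$ and by $O(h^{k+1})$ in $C^1$. Nearest point projection gives (2).
\end{proof}

\end{document}
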